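# Calibration and Accuracy of Gaussian Filters for State-Space Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinear state-space models are commonly filtered by replacing the conditional distribution of the state with a Gaussian. Existing guarantees for such filters rest on small noise, near-linearity or stability of the exact filter, and measuring their error usually means computing the exact filter. We show that none of this is needed when the state noise is additive and Gaussian. In any dimension and for any observation model, the largest expected Kullback–Leibler error of a Gaussian filter over time lies between its largest one-step error and $1+\kappa$ times that error. Here $\kappa$ compares the filter's own covariance with that of the state noise. The constant is sharp, and no approximating distribution with the same covariance has a smaller one.

For invertible dynamics, chaotic or not, and Gaussian observation noise, second moments determine the error up to the same factor. It is the amount by which the filter understates its squared error, plus the amount by which it inflates its covariance. A calibrated filter that needs little inflation is therefore close to the exact posterior. When the Jacobian determinant is constant, a weighted Bayes risk lies between the error the extended Kalman filter reports and the error it makes. We also give computable error bounds for the Laplace-Gaussian filter in neural decoding.

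**Keywords:** covariance inflation, recursive Bayesian estimation, relative entropy, neural decoding

## 1. Introduction

Anyone who uses an approximate filter needs to know whether its errors build up over time, and how far its output is from the posterior distribution. In this article we answer both questions for Gaussian filters, at a fixed noise level and in any dimension. The answers are upper and lower bounds that match up to a sharp factor, and they can be evaluated without the exact filter.

Let $x_t$ be a hidden state and $y_{1:t}$ the observations up to time $t$. The Laplace-Gaussian filter (LGF) and the extended, unscented and ensemble Kalman filters all summarize $p(x_t\mid y_{1:t})$ by a mean and a covariance. Koyama, Castellanos Pérez-Bolde, Shalizi and Kass (2010) showed that the error of the LGF stays bounded over time. Their result is asymptotic in a concentration parameter $\gamma$, for fixed dimension, and assumes a smooth, unimodal exact posterior. To learn the error at a given $\gamma$, they ran particle filters with a million particles.

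Other guarantees also restrict the model. Picard (1991) treats small noise. Carrillo, Hoffmann, Stuart and Vaes (2024) treat nearly Gaussian problems on a finite horizon. Del Moral and Gerber (2026) bound the global error by the local error, up to a logarithm and uniformly in time. Their bounds hold for individual data sequences, under conditions that make the exact filter stable. These include a restriction on the data that model-generated observations meet only over finite horizons.

In practice a filter is judged by whether its squared errors are as large as its covariances predict (Bar-Shalom, Li and Kirubarajan 2001). If they are larger, the covariance is inflated (Anderson and Anderson 1999). For linear models there is a classical test of optimality based on the innovations (Mehra 1970). For nonlinear models, calibration of second moments is regarded as only a necessary condition (Berry and Harlim 2014). Our main result, Theorem 2, is that once inflation is taken into account, it is also sufficient, and for the whole distribution.

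We build on the relative-entropy recursion of Boyen and Koller (1998) for finite-state models. They also observed that the structure of the approximation, rather than that of the posterior, can drive the contraction. In place of their mixing condition we use an inequality for Gaussian convolution (Chen, Chewi, Salim and Wibisono 2022; Klartag and Ordentlich 2024). The entropy balance behind Theorem 2 is a discrete-time relative of an identity of Mayer-Wolf and Zakai (1984).

Morelande and García-Fernández (2013) study the relative entropy of a single Kalman-type update, and Cohen and Fausti (2023) give computable error bounds for finite-state filters. The simulation diagnostics of Grosse, Ancha and Roy (2016) and Domke (2021) use the joint density of the hidden variables and the data. That density is available for a whole trajectory, but not for the current state.

Section 2 defines the filters and their errors, and Section 3 states the general results. Section 4 treats neural decoding, and Section 5 discusses limitations. All proofs are in the appendix.

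## 2. Gaussian filters

We write $|v|_M^2=v^TMv$ and $\mathrm{KL}(\mu\|q)=\int\log(d\mu/dq)\,d\mu$. A distribution and its density share a symbol. Matrix norms are operator norms, and $\preceq$ is the positive semidefinite order.

### 2.1 Model and algorithm

We split each transition into a Gaussian part and an arbitrary part. For $t\ge1$,

$$x_t=F(u_t)+\xi_t,\qquad y_t\sim g_t(\cdot\mid x_t),\qquad u_{t+1}\sim K_t(\cdot\mid x_t).\tag{1}$$

Here $u_t,x_t\in\mathbb R^d$, and $\xi_t\sim N(0,W)$ is independent of $u_t$ and all earlier variables. Given $x_t$, the variables $y_t$ and $u_{t+1}$ are independent of each other and of the past. The observation density $g_t$ and the Markov kernel $K_t$ are arbitrary.

The usual model $x_{t+1}=f(x_t)+\xi_{t+1}$ fits (1) in two ways. We may take $F=f$ and $u_{t+1}=x_t$, which suits the LGF. Or we may take $F$ to be the identity and $u_{t+1}=f(x_t)$, which suits Kalman-type filters.

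Let $\pi_t$ be the law of $u_t$ given $y_{1:t-1}$. A *Gaussian filter* is any rule that computes from $y_{1:t-1}$ an approximation

$$q_t=N(a_t,A_t),\qquad A_t\succ0 .$$

The rule need not be recursive. It may use independent random numbers, on which we then condition throughout.

### 2.2 Local and global error

For a distribution $\mu$ of $u_t$, let $\mu^-$ be the resulting law of $x_t$, and let $\mu^+\propto g_t(y_t\mid\cdot)\mu^-$ be its Bayes update. Put $\Phi_t\mu=\mu^+K_t$. Thus $\pi_t^-$ and $\pi_t^+$ are the exact predictive and filtered distributions, and $\pi_{t+1}=\Phi_t\pi_t$.

The *global errors* $D_t,D_t^-$ and the *local error* $e_t$ are

$$D_t=E\,\mathrm{KL}(\pi_t\|q_t),\qquad D_t^-=E\,\mathrm{KL}(\pi_t^-\|q_t^-),\qquad e_t=E\log\frac{(\Phi_tq_t)(u_{t+1})}{q_{t+1}(u_{t+1})}.\tag{2}$$

All expectations are under (1). The local error compares one exact step with one approximate step, both started from $q_t$, at the true state. It does not involve $\pi_t$, so it can be estimated by simulating the model and running the filter.

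### 2.3 Calibration and inflation

For the second-moment results we specialize to

$$x_t=u_t+\xi_t,\qquad y_t=h(x_t)+\eta_t,\qquad u_{t+1}=f(x_t),\tag{3}$$

with independent noise $\eta_t\sim N(0,R)$ in $\mathbb R^N$ and $R\succ0$. The filter now also computes from $y_{1:t-1}$ a forecast $r_t=N(b_t,S_t)$ of $y_t$, with $S_t\succ0$. The error of this forecast is

$$\Gamma_t=E\,\mathrm{KL}\big(p(y_t\mid y_{1:t-1})\,\|\,r_t\big).$$

Put $B_t=A_t+W$ and $\Omega_t=A_t^{-1}-B_t^{-1}$. The *actual risk* and the *reported risk* of the filter are

$$L_t=E\big[\,|u_t-a_t|^2_{\Omega_t}+|h(x_t)-b_t|^2_{S_t^{-1}}\big],\qquad L_t^{\rm rep}=E\big[\operatorname{tr}(\Omega_tA_t)+\operatorname{tr}\big(S_t^{-1}(S_t-R)\big)\big].$$

The second is the value the first would take if the filter's covariances were correct. We call the filter *calibrated* if the two agree, and *overconfident* if the first is larger. The *Bayes risk* $L_t^*$ is the minimum of the expression for $L_t$ over all estimators $(a_t,b_t)$ based on $y_{1:t-1}$, keeping the weights $\Omega_t$ and $S_t^{-1}$. The exact conditional means attain it.

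The *inflation* of the filter is

$$\iota_t=E\log\frac{\det A_{t+1}\,\det S_t}{\det B_t\,\det R\;(\det Df(x_t))^2},$$

where $Df$ is the Jacobian matrix. This measures the growth in volume of the covariance beyond what a Kalman update and the dynamics account for. Finally, the *gap* is overconfidence plus inflation:

$$G_t=L_t-L_t^{\rm rep}+\iota_t.\tag{4}$$

## 3. Theoretical results

### 3.1 Regularity conditions

For model (1) we use two conditions.

**(C.1)** $W\succ0$ and $F$ is Lipschitz.

**(C.2)** $D_1<\infty$, each $\Phi_tq_t$ has a Lebesgue density, and the logarithm defining $e_t$ is integrable.

For the calibration results in model (3) we use these instead.

**(C.3)** $W\succ0$, $h$ is measurable, and $f$ is injective and continuously differentiable with $\det Df\ne0$.

**(C.4)** $D_1<\infty$, and the following have absolute expectations bounded in $t$: the log determinants of $A_t$, $B_t$ and $S_t$, the variable $\log|\det Df(x_t)|$, and the normalized errors $|u_t-a_t|^2_{A_t^{-1}}$ and $|y_t-b_t|^2_{S_t^{-1}}$.

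After the initial time, none of these conditions refers to the exact filter. They do not require unimodality, observability or ergodicity, and (C.3) places no bound on $Df$.

**Meaning of $\kappa$.** Let $\kappa_t$ be the squared Lipschitz constant of $z\mapsto W^{-1/2}F(A_t^{1/2}z)$. When $F$ is the identity, $\kappa_t$ is the largest eigenvalue of $W^{-1}A_t$. It counts the steps that the state noise needs to build up the filter's present uncertainty, so it is the memory length that the filter assigns to itself. When $\kappa_t\le\kappa$ almost surely for all $t$, we write $\rho=\kappa/(1+\kappa)$.

### 3.2 Main theoretical results

**Theorem 1 (equivalence of local and global error).** *Assume (C.1)–(C.2). Every Gaussian filter satisfies $E\,\mathrm{KL}(\pi_t^+\|q_t^+)\le D_t^-\le D_t$ and*

$$\sum_{t=1}^T E\,\frac{\mathrm{KL}(\pi_t\|q_t)}{1+\kappa_t}\le D_1+\sum_{t=1}^Te_t.\tag{5}$$

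*If $\kappa_t\le\kappa$, then for every $t$,*

$$e_t\le D_{t+1}\le e_t+\rho D_t.\tag{6}$$

*In particular, if also $D_1=0$,*

$$\sup_te_t\le\sup_tD_t\le(1+\kappa)\sup_te_t .$$

*For any finite $D_1$, the same holds with $\limsup$ in place of $\sup$.*

The quantity $D_t$ controls the usual measures of accuracy. The expected squared total variation distance is at most $D_t/2$, by Pinsker's inequality. By Lemma 7, the exact conditional mean $\bar u_t$ satisfies $E|\bar u_t-a_t|^2_{A_t^{-1}}\le2D_t$. The spread of $q_t$ in this squared norm is $d$, so $D_t\ll d$ is enough for the numerical error to be small beside the statistical error.

The next theorem replaces the local error by second moments. Let $n_t=E|u_t-a_t|^2_{A_t^{-1}}$, and let $\langle\cdot\rangle$ denote the average over $t=1,\dots,T$.

**Theorem 2 (calibration and optimality).** *Assume (C.3)–(C.4). The following hold for every Gaussian filter in model (3).*

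*(a) The gap measures the distance to the exact filter:*

$$\Big\langle E\,\frac{\mathrm{KL}(\pi_t\|q_t)}{1+\kappa_t}+\Gamma_t\Big\rangle-\frac CT\;\le\;\frac12\langle G_t\rangle\;\le\;\langle D_t+\Gamma_t\rangle+\frac CT .$$

*(b) The Bayes risk satisfies*

$$\langle L_t^{\rm rep}-\iota_t\rangle-\frac{2C}T\;\le\;\langle L_t^*\rangle\;\le\;\langle L_t\rangle .$$

*(c) If $\kappa_t\le\kappa$ and $D_1=0$, then with $\varepsilon_t=\frac12(G_t+n_{t+1}-n_t)$,*

$$\sup_t\varepsilon_t\le\sup_t\,(D_{t+1}+\Gamma_t)\le(1+\kappa)\sup_t\varepsilon_t .$$

*The constant $C$ depends only on $D_1,W,R$ and the bounds in (C.4).*

For a calibrated filter the gap equals the inflation. Part (a) then says that the inflation a filter needs, and its distance from the posterior, determine each other up to the factor $1+\kappa$. The inflation term cannot be dropped. A filter that ignores the data and reports stationary moments is calibrated, and all of the information it discards shows up in $\iota_t$.

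Many models have constant $|\det Df|$. This holds for the flow map of any vector field with constant divergence, including Hamiltonian systems and the Lorenz systems of 1963 and 1996. The inflation is then explicit.

**Corollary 3 (Kalman-type filters).** *In Theorem 2, suppose that $|\det Df|$ is constant and that*

$$S_t=H_tB_tH_t^T+R,\qquad V_t=(B_t^{-1}+H_t^TR^{-1}H_t)^{-1},\qquad A_{t+1}=\tau J_tV_tJ_t^T .$$

*Here $\tau\ge1$, and $H_t,J_t$ are any matrices chosen by the filter with $|\det J_t|=|\det Df|$. The means are arbitrary. Then $\iota_t=d\log\tau$, and the following hold.*

*(a) If $\tau=1$, as in the extended Kalman filter, then $\langle L_t^{\rm rep}\rangle-O(1/T)\le\langle L_t^*\rangle\le\langle L_t\rangle$.*

*(b) If $\langle L_t\rangle\le\langle L_t^{\rm rep}\rangle$ and $\kappa_t\le\kappa$, then*

$$\frac{\langle D_t\rangle}{d}\le\frac{1+\kappa}{2}\log\tau+O(1/T).$$

*(c) Suppose that $h(x)=x$, $H_t=I$ and $b_t=a_t$, and put $M_t=\Omega_t+S_t^{-1}$. If $\operatorname{tr}(M_tS_t)$ is integrable, then*

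$$G_t=E\big[\,|y_t-a_t|^2_{M_t}-\operatorname{tr}(M_tS_t)\big]+d\log\tau .$$

By (a), no estimator has a long-run risk below the one the extended Kalman filter reports, however poor its linearization. Unlike the posterior Cramér–Rao bound (Tichavský, Muravchik and Nehorai 1998), this bound uses the data-dependent covariances and needs no derivative of $h$. Theorem 2(a) adds that an uninflated filter of this type, with bounded $\kappa_t$, is overconfident in the long run unless $\langle D_t\rangle\to0$.

The expression in (c) contains no hidden state. Closeness to the posterior can then be assessed from the observations, given $W$, $R$ and $|\det Df|$, with $f$ otherwise unknown.

We next show that the factor $1+\kappa$ cannot be improved, even by leaving the Gaussian family. Let $F$ be the identity and $W\succ0$, and let $q$ be a density with finite covariance $A$. The definitions (2) apply to the filter $q_t\equiv q$. Let $\mathcal A(q)$ be the least constant such that $\limsup D_t\le\mathcal A(q)\limsup e_t$ in every model (1) with this $F$ and $W$ that satisfies (C.2). Define

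$$\theta(q)=\sup\Big\{\frac{\mathrm{KL}(\mu^-\|q^-)}{\mathrm{KL}(\mu\|q)}:\ 0<\mathrm{KL}(\mu\|q)<\infty\Big\}.$$

**Theorem 4 (best achievable amplification).** *We have*

$$\mathcal A(q)=\frac1{1-\theta(q)}\ge1+\lambda_{\max}(W^{-1}A),$$

*with equality when $q$ is Gaussian. For $d=1$, $W=1$ and $q=\frac12N(-c,1)+\frac12N(c,1)$, we have $\mathcal A(q)\ge\frac12e^{c^2/8}$, against $2+c^2$ for the Gaussian of equal variance.*

The last general result drops invertibility and gives a bound that needs no simulation. A *linearized filter* for (3) is the Kalman filter with $h$ and $f$ replaced at time $t$ by affine maps $\hat h_t$ and $\hat f_t$. These are chosen from $y_{1:t-1}$ and $y_{1:t}$ respectively. Here $A_t$ may be singular.

**Theorem 5 (accuracy of linearized filters).** *Let $W\succ0$ and let $f,h$ be measurable. If a linearized filter has $q_1=\pi_1$ and $A_t\preceq\kappa W$, then*

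$$\sup_tD_t^-\le(2\kappa+1)\sup_tE\Big[|f(x_t)-\hat f_t(x_t)|^2_{W^{-1}}+\tfrac12|h(x_t)-\hat h_t(x_t)|^2_{R^{-1}}\Big].$$

*Suppose further that it is the extended Kalman filter, that $f,h$ are continuously differentiable, and that for all $x,x'$,*

$$\|W^{-1/2}(Df(x)-Df(x'))W^{1/2}\|\le\delta,\qquad\|R^{-1/2}(Dh(x)-Dh(x'))W^{1/2}\|\le\delta .$$

*If $c_0=7(\kappa+1)(2\kappa+1)\delta^2\le\frac12$, then $\sup_tD_t^-\le c_0d$.*

### 3.3 Computational cost

One simulated trajectory gives unbiased estimates of $G_t$ and $n_t$ at every time. Beyond running the model and the filter, each step needs $\det Df(x_t)$ and $O(d^3+N^3)$ arithmetic operations, which is the cost of a Kalman step. No integration or importance weighting is involved. For general observations, estimating $e_t$ requires one exact step from a Gaussian. In the next section this step is a single log-concave integral.

## 4. Application to neural decoding

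### 4.1 Model setup

Following Koyama et al. (2010), let $x_t=Fx_{t-1}+\xi_t$ for a matrix $F$. Given $x_t$, the spike counts $y_{i,t}$ of $N$ neurons are independent and Poisson, with means

$$\lambda_i(x_t)=\exp(\alpha_i+\beta_i\cdot x_t).$$

We absorb the bin width into $\alpha_i$. Let $x_0\sim N(m_0,V_0)$, and assume that $FV_0F^T+W\succ0$. Either $V_0$ or $W$ may be singular.

The first-order LGF sets $B_t=FV_{t-1}F^T+W$ and

$$m_t=\arg\max_x\Big\{\sum_i\big(y_{i,t}\,\beta_i\cdot x-\lambda_i(x)\big)-\tfrac12|x-Fm_{t-1}|^2_{B_t^{-1}}\Big\},\qquad V_t^{-1}=B_t^{-1}+\sum_i\lambda_i(m_t)\beta_i\beta_i^T.\tag{7}$$

In the notation of (1), $u_{t+1}=x_t$ and $q_{t+1}=N(m_t,V_t)$. Thus $D_{t+1}$ is the error in the filtered distribution of $x_t$.

### 4.2 Error bounds

Write $z_{i,t}(x)=\beta_i\cdot(x-m_t)$ and

$$\psi_t=\sum_i\lambda_i(m_t)\big(e^{z_{i,t}}-1-z_{i,t}-\tfrac12z_{i,t}^2\big).$$

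This is the part of the negative log-likelihood that Laplace's method discards. Along a simulated trajectory, define

$$w_0=0,\qquad w_t=B_t^{-1}FV_{t-1}w_{t-1}-\nabla\psi_t(x_t).$$

**Theorem 6 (accuracy of the LGF).** *For all $d$, $N$, $\alpha_i$ and $\beta_i$,*

$$D_{t+1}\le\tfrac12E|w_t|^2_{V_t}.\tag{8}$$

*Suppose also that $W\succ0$, that $\phi=\|W^{-1/2}FW^{1/2}\|<1$, and that $V_0\preceq W/(1-\phi^2)$. Then*

$$e_t\le D_{t+1}\le\sum_{s=1}^t\phi^{2(t-s)}e_s,\qquad e_t=-E\Big[\psi_t(x_t)+\log\int e^{-\psi_t}dq_{t+1}\Big],\tag{9}$$

*and*

$$D_{t+1}\le\frac12\sum_{s=1}^t\phi^{2(t-s)}\,E\sum_i\lambda_i(m_s)\big(e^{z_{i,s}(x_s)}-1-z_{i,s}(x_s)\big)^2.\tag{10}$$

The simulations of Koyama et al. use $F=0.94I$. There (9) determines $\sup_tD_t$ to within a factor of $8.6$, whatever the dimension and the number of neurons. Their model for hand position and velocity has singular $W$ and no stationary distribution, and (8) still applies to it.

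To interpret (10), put $v_{i,t}=\beta_i^TV_t\beta_i$. Equation (7) gives $\sum_i\lambda_i(m_t)v_{i,t}\le d$. Suppose that $v_{i,t}\le1/\gamma$, and that each expectation in (10) is at most $C'E\sum_i\lambda_i(m_s)v_{i,s}^2$. The latter condition says that the tracking errors have roughly their reported size, and it can be checked by simulation. Then $D_t/d\le C'/(2\gamma(1-\phi^2))$, uniformly in time and with no restriction on $d$.

## 5. Discussion

We have shown that Gaussian state noise keeps the errors of a Gaussian filter from accumulating, provided the filter's own covariance stays bounded. The stability comes from the approximation, so no stability theory for the exact filter is needed. The bounds also hold in both directions. A small local error or gap proves that the filter is accurate, and a large one proves that it is not.

The results have limits. They are averages over data generated by the model, and do not cover individual records or misspecified noise. They measure the error of a given filter, and do not assert that an accurate Gaussian filter exists. The comparison of risks in Theorem 2(b) uses the filter's own weights. The factor $1+\kappa$ is large when the state noise is weak, and Theorem 4 shows that this is unavoidable in general. For singular state noise we have only the upper bound (8), for linear dynamics. We have reported no numerical experiments.

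Theorem 4 also bears on the design of filters. A richer family can lower the local error while amplifying it much more. For mixtures with well-separated components, small local errors alone give only a weak guarantee. A useful two-sided bound for such filters would have to use further properties of the dynamics or the observations.

## Appendix A. Proofs of theorems

The proofs rest on a lemma about Gaussians and a proposition about one filtering step. We use two published inequalities. Say that a probability measure $\nu$ has log-Sobolev constant $c$ if

$$\int\varphi^2\log\varphi^2\,d\nu\le2c\int|\nabla\varphi|^2d\nu$$

for all locally Lipschitz $\varphi$ with $\int\varphi^2d\nu=1$. First, the standard Gaussian has constant $1$ in every dimension (Gross 1975). Second, if $\nu$ has constant $c$, then every probability measure $\mu$ satisfies

$$\mathrm{KL}\big(\mu*N(0,I)\,\|\,\nu*N(0,I)\big)\le\frac c{1+c}\,\mathrm{KL}(\mu\|\nu).\tag{11}$$

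This is the upper bound in Theorem 1.6 of Klartag and Ordentlich (2024).

**Lemma 7.** *Assume (C.1). Let $q=N(a,A)$ with $A\succ0$, and define $\kappa$ from $A$ as in Section 3.1. If $\mathrm{KL}(\mu\|q)<\infty$, then:*

*(i) $\mathrm{KL}(\mu^-\|q^-)\le\frac\kappa{1+\kappa}\mathrm{KL}(\mu\|q)$.*

*(ii) $\int|u-a|^2_{A^{-1}}d\mu\le2d+4\,\mathrm{KL}(\mu\|q)$.*

*(iii) The mean $\bar\mu$ of $\mu$ satisfies $\frac12|\bar\mu-a|^2_{A^{-1}}\le\mathrm{KL}(\mu\|q)$.*

*(iv) If $F$ is the identity and $\Omega=A^{-1}-(A+W)^{-1}$, then $\frac12|\bar\mu-a|^2_\Omega\le\mathrm{KL}(\mu\|q)-\mathrm{KL}(\mu^-\|q^-)$.*

**Proof (Lemma 7).** Under $q$, the vector $W^{-1/2}F(u)$ is a $\sqrt\kappa$-Lipschitz function of a standard Gaussian. Its law therefore has log-Sobolev constant $\kappa$. Applying the map $W^{-1/2}F$ to both $\mu$ and $q$ does not increase their relative entropy, so (11) gives (i).

For (ii), use $\int\varphi\,d\mu\le\mathrm{KL}(\mu\|q)+\log\int e^\varphi dq$ with $\varphi=\frac14|u-a|^2_{A^{-1}}$. The last term equals $\frac d2\log2$.

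Expanding the Gaussian log-density gives

$$\mathrm{KL}(\mu\|q)=\mathrm{KL}(\mu\|N(\bar\mu,A))+\tfrac12|\bar\mu-a|^2_{A^{-1}},$$

which proves (iii). When $F$ is the identity, the same expansion gives

$$\mathrm{KL}(\mu^-\|q^-)=\mathrm{KL}(\mu^-\|N(\bar\mu,A+W))+\tfrac12|\bar\mu-a|^2_{(A+W)^{-1}}.$$

The first term on the right is at most $\mathrm{KL}(\mu\|N(\bar\mu,A))$, by data processing. Subtracting proves (iv). $\square$

**Proposition 8.** *Assume (C.1)–(C.2). For any approximating densities $q_t$, Gaussian or not, every $D_t$ is finite and*

$$0\le D_{t+1}-e_t=E\,\mathrm{KL}(\pi_{t+1}\|\Phi_tq_t)\le E\,\mathrm{KL}(\pi_t^+\|q_t^+)\le D_t^-\le D_t .$$

**Proof (Proposition 8).** Suppose $D_t<\infty$, and condition on $y_{1:t-1}$. Consider the two joint laws $\pi_t^-(dx)g_t(y\mid x)$ and $q_t^-(dx)g_t(y\mid x)$ of $(x_t,y_t)$. Their relative entropy is $\mathrm{KL}(\pi_t^-\|q_t^-)$.

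By the chain rule, it also equals the relative entropy of the $y$-marginals plus the mean of $\mathrm{KL}(\pi_t^+\|q_t^+)$ under the first $y$-marginal. That marginal is the true conditional law of $y_t$. Hence $E\,\mathrm{KL}(\pi_t^+\|q_t^+)\le D_t^-$, a fact used by Boyen and Koller (1998) and by Clark, Ocone and Coumarbatch (1999). The two inequalities on either side of this one are data processing.

In particular, $\pi_{t+1}\ll\Phi_tq_t$ almost surely. Evaluate

$$\log\frac{\pi_{t+1}}{q_{t+1}}=\log\frac{\pi_{t+1}}{\Phi_tq_t}+\log\frac{\Phi_tq_t}{q_{t+1}}$$

at $u_{t+1}$, whose conditional law is $\pi_{t+1}$, and take expectations. This gives the stated equality and shows that $D_{t+1}<\infty$. $\square$

**Proof (Theorem 1).** Proposition 8 contains the first assertion. Together with Lemma 7(i), applied conditionally on $y_{1:t-1}$, it gives

$$e_t\le D_{t+1}\le e_t+D_t-E\,\frac{\mathrm{KL}(\pi_t\|q_t)}{1+\kappa_t}.$$

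Summing over $t$ yields (5), and $\kappa_t\le\kappa$ yields (6). Iterating (6) gives $D_{t+1}\le\rho^tD_1+\sum_{s\le t}\rho^{t-s}e_s$. The remaining claims follow, since $1/(1-\rho)=1+\kappa$ and since $e_1=D_2\ge0$ when $D_1=0$. $\square$

**Proof (Theorem 2).** We derive an exact balance for the relative entropy, express it through second moments, and then bound its terms.

(i) Write $p_t$ for the density of $y_t$ given $y_{1:t-1}$. Since $f$ is injective, Bayes's rule and a change of variables give

$$\pi_{t+1}(u_{t+1})=\frac{\pi_t^-(x_t)\,g_t(y_t\mid x_t)}{p_t(y_t)\,|\det Df(x_t)|}.$$

Therefore

$$\log\frac{\pi_{t+1}}{q_{t+1}}(u_{t+1})+\log\frac{p_t}{r_t}(y_t)=\log\frac{\pi_t^-}{q_t^-}(x_t)+Z_t,$$

where

$$Z_t=\log\frac{q_t^-(x_t)\,g_t(y_t\mid x_t)}{r_t(y_t)\,|\det Df(x_t)|\,q_{t+1}(u_{t+1})}.$$

Each of the three log density ratios has an integrable negative part, and $E|Z_t|$ is bounded in $t$ by (C.4). Taking expectations, and using $D_t^-\le D_t$ inductively for finiteness, we obtain

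$$D_{t+1}+\Gamma_t=D_t^-+EZ_t.\tag{12}$$

(ii) All four densities in $Z_t$ are Gaussian, and $E|\eta_t|^2_{R^{-1}}=N$. Hence

$$2EZ_t=\iota_t+n_{t+1}-E|x_t-a_t|^2_{B_t^{-1}}+E|y_t-b_t|^2_{S_t^{-1}}-N .$$

The independence of $\xi_t$ and the identity $\operatorname{tr}(B_t^{-1}W)=\operatorname{tr}(\Omega_tA_t)$ give

$$E|x_t-a_t|^2_{B_t^{-1}}=n_t-E|u_t-a_t|^2_{\Omega_t}+E\operatorname{tr}(\Omega_tA_t).$$

The independence of $\eta_t$ gives

$$E|y_t-b_t|^2_{S_t^{-1}}-N=E|h(x_t)-b_t|^2_{S_t^{-1}}-E\operatorname{tr}\big(S_t^{-1}(S_t-R)\big).$$

Thus $2EZ_t=G_t+n_{t+1}-n_t$, that is, $EZ_t=\varepsilon_t$.

If $\kappa_t\le\kappa$, then (12) and Lemma 7(i) give

$$\varepsilon_t\le D_{t+1}+\Gamma_t\le\varepsilon_t+\rho D_t .$$

Since $\Gamma_t\ge0$, part (c) follows by induction.

(iii) Put $k_t=D_t-n_t/2$. Then (12) becomes

$$(D_t-D_t^-)+\Gamma_t=\tfrac12G_t+k_t-k_{t+1}.\tag{13}$$

We claim that $k_t$ is bounded. The density $\pi_t^-$ is a convolution with $N(0,W)$, so it is at most $\det(2\pi W)^{-1/2}$. Consequently

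$$D_t^-\le\tfrac12E\big[\log\det B_t-\log\det W+|x_t-a_t|^2_{B_t^{-1}}\big]\le\tfrac12\big(E\log\det B_t-\log\det W+n_t+d\big).$$

By (12) and (C.4), $D_t$ is bounded, and the claim follows. Averaging (13) gives

$$\big|\langle D_t-D_t^-+\Gamma_t\rangle-\tfrac12\langle G_t\rangle\big|\le C/T.\tag{14}$$

By Lemma 7(i), $D_t-D_t^-$ lies between $E[\mathrm{KL}(\pi_t\|q_t)/(1+\kappa_t)]$ and $D_t$. This proves (a).

(iv) Let $\bar u_t$ and $\bar h_t$ be the conditional means of $u_t$ and $h(x_t)$ given $y_{1:t-1}$. The weights are functions of $y_{1:t-1}$, so

$$L_t-L_t^*=E|\bar u_t-a_t|^2_{\Omega_t}+E|\bar h_t-b_t|^2_{S_t^{-1}}.$$

The first term is at most $2(D_t-D_t^-)$ by Lemma 7(iv). The second is at most $2\Gamma_t$ by Lemma 7(iii), because $\bar h_t$ is the mean of $p_t$. Now (14) gives $0\le\langle L_t-L_t^*\rangle\le\langle G_t\rangle+2C/T$. Substituting (4) proves (b). $\square$

**Proof (Corollary 3).** The matrix determinant lemma gives $\det S_t\det V_t=\det R\det B_t$, so $\iota_t=d\log\tau$. Parts (a) and (b) are then Theorem 2(b) and 2(a), respectively.

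In the setting of (c), $S_t=A_t+W+R$. Both $L_t$ and $L_t^{\rm rep}$ contain the term $E\operatorname{tr}(S_t^{-1}W)$, and cancelling it leaves

$$L_t-L_t^{\rm rep}=E\big[|u_t-a_t|^2_{M_t}-\operatorname{tr}(M_tA_t)\big].$$

Since $y_t=u_t+\xi_t+\eta_t$, replacing $u_t$ by $y_t$ adds $E\operatorname{tr}(M_t(W+R))$ to the first term. Replacing $A_t$ by $S_t$ adds the same amount to the second. $\square$

**Proof (Theorem 4).** Proposition 8 gives $D_{t+1}\le e_t+\theta(q)D_t$, so $\mathcal A(q)\le1/(1-\theta(q))$.

For the reverse inequality, fix $\mu$ with $0<\mathrm{KL}(\mu\|q)<\infty$. Both $\mu^-$ and $\mu$ are atomless. Any two atomless Borel probability measures on $\mathbb R^d$ are carried to each other by a Borel isomorphism (Kechris 1995, Theorem 17.41). Let $f$ be one that carries $\mu^-$ to $\mu$.

Take $u_1\sim\mu$ and $u_{t+1}=f(x_t)$, with observations independent of the state. Then $\pi_t=\mu$ for all $t$. Since $q^-$ and $\mu^-$ are equivalent measures, $\Phi_tq$ is equivalent to $\mu$ and has a density. An isomorphism preserves relative entropy, so $\mathrm{KL}(\mu\|\Phi_tq)=\mathrm{KL}(\mu^-\|q^-)<\infty$. Thus (C.2) holds, and

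$$D_t=\mathrm{KL}(\mu\|q),\qquad e_t=\mathrm{KL}(\mu\|q)-\mathrm{KL}(\mu^-\|q^-).$$

Optimizing over $\mu$ gives $\mathcal A(q)\ge1/(1-\theta(q))$.

Next let $u\sim q$ and $x=u+\xi$. For bounded $\varphi$ with mean zero, take $\mu=(1+s\varphi)q$ and let $s\to0$. Since $\mu^-/q^-=1+sE[\varphi(u)\mid x]$, a second-order expansion gives

$$\theta(q)\ge\frac{\operatorname{Var}E[\varphi(u)\mid x]}{\operatorname{Var}\varphi(u)}.$$

By approximation in $L^2$, this extends to $\varphi(u)=v\cdot u$. The numerator is then at least the variance of the best linear predictor, which is $v^TA(A+W)^{-1}Av$. Maximizing the ratio over $v$ gives $\theta(q)\ge\kappa/(1+\kappa)$, with $\kappa=\lambda_{\max}(W^{-1}A)$. For Gaussian $q$, Lemma 7(i) gives equality.

For the mixture, let $\mu$ be $q$ conditioned on $u>0$, so that $\mathrm{KL}(\mu\|q)=\log2$. By symmetry, $\mathrm{KL}(\mu^-\|q^-)$ is the mutual information between $\operatorname{sign}u$ and $x$. Comparing both signs with the mixture label gives

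$$p:=P(\operatorname{sign}x\ne\operatorname{sign}u)\le\tfrac12e^{-c^2/2}+\tfrac12e^{-c^2/4}\le e^{-c^2/4}.$$

By Fano's inequality, the conditional entropy of $\operatorname{sign}u$ given $x$ is at most the binary entropy of $p$, which is at most $2\sqrt p\,\log2$. Hence $1-\theta(q)\le2e^{-c^2/8}$. $\square$

**Proof (Theorem 5).** Let $N(m_t,V_t)$ be the filter's law for $x_t$ after observing $y_t$, and put $D_t^+=E\,\mathrm{KL}(\pi_t^+\|N(m_t,V_t))$. Write

$$\chi_t^h=\tfrac12E|h(x_t)-\hat h_t(x_t)|^2_{R^{-1}},\qquad\chi_t^f=E|f(x_t)-\hat f_t(x_t)|^2_{W^{-1}}.$$

Given $y_{1:t-1}$, the true and linearized joint laws of $(x_t,y_t)$ have expected relative entropy $D_t^-+\chi_t^h$. The chain rule gives $D_t^+\le D_t^-+\chi_t^h$.

Split $\xi_{t+1}$ into independent parts $\xi'$ and $\xi''$, each with covariance $W/2$. Given $y_{1:t}$, compare the true law of $(x_t,f(x_t)+\xi')$ with its linearized counterpart. Their expected relative entropy is $D_t^++\chi_t^f$, and this bounds that of their second marginals.

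The linearized second marginal is Gaussian, with covariance $A_{t+1}+W/2\preceq(2\kappa+1)W/2$. Put $K=2\kappa+1$. Adding $\xi''$ and applying Lemma 7(i) gives

$$D_{t+1}^-\le\frac K{K+1}\big(D_t^-+\chi_t^h+\chi_t^f\big).\tag{15}$$

Iterating from $D_1^-=0$ proves the first claim.

In the extended Kalman filter, $\hat h_t$ and $\hat f_t$ are the tangent maps at $a_t$ and $m_t$. Put $\omega=(1+\kappa)\delta^2$, which is at most $1/14$. Since $V_t\preceq B_t\preceq(1+\kappa)W$, the derivative bounds and Lemma 7(ii) give

$$\chi_t^h\le2\omega\,(d/2+D_t^-),\qquad\chi_t^f\le4\omega\,(d/2+D_t^+)\le4\omega(1+2\omega)(d/2+D_t^-).$$

So $\chi_t^h+\chi_t^f\le7\omega(d/2+D_t^-)$. If $D_t^-\le c_0d\le d/2$, this is at most $7\omega d=c_0d/K$. Then (15) gives $D_{t+1}^-\le c_0d$, which completes the induction. $\square$

**Proof (Theorem 6).** (i) We first check integrability. The counts have finite moments of all orders, and $B_t$ is bounded above by a deterministic matrix for each $t$. Also $B_t\succeq\min(1,\lambda_{\min}(V_{t-1}))(FF^T+W)\succ0$ for $t\ge2$. Comparing the objective in (7) at $m_t$ and at $0$ gives

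$$\sum_i\lambda_i(m_t)+\tfrac12|m_t-Fm_{t-1}|^2_{B_t^{-1}}\le\sum_i\big(y_{i,t}\,\beta_i\cdot m_t+\lambda_i(0)\big)+\tfrac12|Fm_{t-1}|^2_{B_t^{-1}}.$$

By induction, $m_t$, $\lambda_i(m_t)$ and $V_t^{-1}$ have finite moments of all orders. So do $\psi_t(x_t)$ and $w_t$, since $\lambda_i(m_t)e^{z_{i,t}(x_t)}=\lambda_i(x_t)$.

Expanding the objective in (7) about its maximizer shows that

$$\Phi_tq_t\propto e^{-\psi_t}q_{t+1}.\tag{16}$$

We have $\psi_t\ge-\frac12\sum_i\lambda_i(m_t)z_{i,t}^2$. With Jensen's inequality, this gives

$$-\int\psi_t\,dq_{t+1}\le\log\int e^{-\psi_t}dq_{t+1}\le\tfrac12\log\frac{\det B_t}{\det V_t}.$$

Both bounds are integrable. Hence (C.2) holds, and $e_t$ has the form given in (9).

(ii) Under the additional hypotheses, $V_t\preceq B_t\preceq W/(1-\phi^2)$ by induction. Thus $\kappa_t\le\phi^2/(1-\phi^2)$, and we may take $\rho=\phi^2$. Since $D_1^-=0$, we have $D_2=e_1$ even if $V_0$ is singular. Iterating (6) proves (9).

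(iii) We return to the general case. Let $\ell_t=\pi_{t+1}/q_{t+1}$. We claim that

$$\nabla\log\ell_t(x_t)=E[w_t\mid x_t,y_{1:t}],\tag{17}$$

with the gradient taken in the weak sense. The argument adapts the score identity for convolutions (Blachman 1965).

Put $\ell_t^-=\pi_t^-/q_t^-$. By (16), $\ell_t\propto\ell_t^-e^{-\psi_t}$. Since $\ell_1^-=1$, the claim holds at $t=1$.

Assume it at $t-1$. Then $\ell_{t-1}$ and its gradient are almost surely $q_t$-integrable. Put $P_t=B_t^{-1}FV_{t-1}$, and let $E_q$ denote expectation when $x_{t-1}\sim q_t$. Under $E_q$, the law of $x_{t-1}$ given $x_t$ is Gaussian, with mean $m_{t-1}+P_t^T(x_t-Fm_{t-1})$ and a covariance that does not depend on $x_t$. Hence

$$\ell_t^-(x_t)=E_q[\ell_{t-1}(x_{t-1})\mid x_t],\qquad\nabla\ell_t^-(x_t)=P_t\,E_q[\nabla\ell_{t-1}(x_{t-1})\mid x_t].$$

The second formula is immediate for smooth functions of compact support. It extends to $\ell_{t-1}$ because such functions are dense in the Sobolev space $W^{1,1}(q_t)$. Dividing the second formula by the first converts $E_q$ into the true conditional expectation:

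$$\nabla\log\ell_t^-(x_t)=P_t\,E[\nabla\log\ell_{t-1}(x_{t-1})\mid x_t,y_{1:t-1}]=P_t\,E[w_{t-1}\mid x_t,y_{1:t}].$$

The last step uses the induction hypothesis, the Markov property of the state, and the independence of $y_t$ from the past given $x_t$. Subtracting $\nabla\psi_t(x_t)$ proves (17).

The Gaussian log-Sobolev inequality gives $D_{t+1}\le\frac12E|\nabla\log\ell_t(x_t)|^2_{V_t}$. Now (17) and Jensen's inequality prove (8).

(iv) Under the additional hypotheses, $|P_tw|^2_{B_t}\le\phi^2|w|^2_{V_{t-1}}$ for every $w$. Let $Q$ be the matrix with columns $\lambda_i(m_t)^{1/2}\beta_i$, so that $V_t^{-1}=B_t^{-1}+QQ^T$. For all vectors $v,p,b$, the Cauchy–Schwarz inequality gives

$$v\cdot(p+Qb)\le|v|_{V_t^{-1}}\big(|p|^2_{B_t}+|b|^2\big)^{1/2},$$

and therefore $|p+Qb|^2_{V_t}\le|p|^2_{B_t}+|b|^2$. Take $p=P_tw_{t-1}$ and $b_i=-\lambda_i(m_t)^{1/2}\big(e^{z_{i,t}(x_t)}-1-z_{i,t}(x_t)\big)$, so that $p+Qb=w_t$. Then

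$$|w_t|^2_{V_t}\le\phi^2|w_{t-1}|^2_{V_{t-1}}+|b|^2 .$$

Iterating and applying (8) proves (10). $\square$
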